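\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sufficient conditions for the unique determination of pure quantum states by their marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linden and Wootters (2002) raised the question of how large $k$ must be for the $k$-body marginals of a generic pure state of $n$ qudits to determine that state. Counting parameters gives a lower bound $k_0$, which is about $0.189n$ for qubits, while the known upper bounds are about $n/2$. We close this gap for determination among pure states: for every $n$ and every local dimension, the threshold is $k_0$, $k_0+1$ or $k_0+2$. The proof adapts the argument, due to Tanigawa and developed for periodic graphs by Kaszanitzky, Kir\'aly and Schulze, by which rigidity after the deletion of a vertex yields global rigidity. Here the vertices are blocks of the state vector. The main added difficulty is to establish rigidity so close to the parameter count. We do this one qudit at a time, using a dimension bound for spaces spanned by orthogonal unitary matrices.

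As an application, we show that the unique ground states of $(k_0+2)$-local Hamiltonians fill a non-empty open set of pure states.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{pure state} of $n$ qudits of local dimension $d\geq 2$ is a unit vector $\psi\in(\C^d)^{\otimes n}$, considered up to a phase. Its \emph{$k$-body marginals} are the partial traces of $\psi\psi^*$ onto the sets of $k$ qudits. They record everything that can be learnt by measuring $k$ qudits at a time. We say that $\psi$ is \emph{$k$-determined} if no other pure state has the same $k$-body marginals, and we write $k^*(n,d)$ for the least $k$ such that almost every pure state is $k$-determined. A stronger notion, \emph{determination among all states}, excludes mixed competitors as well (see \cite{chen}).

The $k$-body marginals, including their normalisation, consist of
\[
m(n,k)=\sum_{i=0}^k\binom{n}{i}(d^2-1)^i
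\]
real parameters. Linden and Wootters \cite{LW} observed that $k$ must therefore be at least
\[
k_0(n,d)=\min\{k: m(n,k)\geq 2d^n-1\}.
\]
For fixed $d$, the usual entropy estimate gives $k_0(n,d)=\alpha_dn+O(\log n)$, where $\alpha_d$ is the root in $(0,1/2)$ of
\[
-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)+\alpha\log(d^2-1)=\log d .
\]
For example, $\alpha_2\approx0.189$ and $\alpha_3\approx 0.255$.

Upper bounds began with the case of three parties \cite{LPW,diosi}. Linden and Wootters \cite{LW} showed that about $2n/3$ parties suffice, and Jones and Linden \cite{JL} reduced this to just over $n/2$. Both of these bounds hold among all states. For determination among pure states, further improvements were obtained for $n=4$ by Wyderka, Huber and G\"uhne \cite{WHG}, for odd $n$ by Huang, Chen, Li and Zeng \cite{HCLZ}, and for even $n$ by Zhang, Shi and Zhang \cite{ZSZ}. Together they give the best general bound known to us.

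\begin{theorem}[\cite{WHG,HCLZ,ZSZ}]\label{thm:known}
For all $n\geq3$ and $d\geq2$ we have $k^*(n,d)\leq\lceil n/2\rceil$.
\end{theorem}

These results use only a few marginals, which is impossible far below $n/2$. We use instead an idea from the rigidity theory of bar-joint frameworks.

\begin{theorem}[\cite{T}]\label{thm:tanigawa}
If a graph is generically rigid in a Euclidean space, and so is every graph obtained from it by deleting one vertex, then it is generically globally rigid in that space.
\end{theorem}

Kaszanitzky, Kir\'aly and Schulze \cite{KKS} proved a periodic version of this theorem, and a version for matrix completion is given in \cite{JJT}. The mechanism is as follows. Rigidity without a vertex $v$ makes every competing realisation of the other vertices algebraic over their true positions. The position of $v$ is transcendental over the resulting field, so the equations involving $v$ have to hold identically.

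In Section~\ref{sec:span} we establish rigidity for frameworks whose vertices are blocks of a state vector, and in Section~\ref{sec:global} we carry this mechanism over to them. In Section~\ref{sec:marginals} we deduce our main result (Theorem~\ref{thm:main}): for all $n,d\geq2$,
\[
k_0(n,d)\leq k^*(n,d)\leq k_0(n,d)+2,
\]
where $2$ may be replaced by $1$ if $d\geq 6$. In particular $k^*(n,d)/n\to\alpha_d$. For determination among all states we prove less, namely that it holds on a non-empty open set (Theorem~\ref{thm:ground}).

A lower bound close to $n/2$ is sometimes quoted from \cite{JL}. The parameter count gives such a bound when $d$ is large in terms of $n$. Our results show that, for fixed $d$ and large $n$, it cannot be read as a statement about pure competitors, nor as saying that almost every state has a mixed competitor.

\section{Preliminaries}
\label{sec:pre}

\subsection{Weyl operators and marginals}

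Inner products are conjugate-linear in the first argument, $M_s$ is the algebra of complex $s\times s$ matrices, and $\|A\|^2=\tr A^*A$. We fix $d\geq2$ and put $g=d^2-1$ and $H_j=(\C^d)^{\otimes j}$, so that $H_0=\C$. We set $m(j,k)=0$ for $k<0$.

Let $e_0,\dots,e_{d-1}$ be the standard basis of $\C^d$, indexed modulo $d$, and define $Xe_c=e_{c+1}$ and $Ze_c=e^{2\pi ic/d}e_c$. A \emph{Weyl operator} on $H_j$ is a tensor product of $j$ matrices $X^aZ^b$ with $0\leq a,b<d$. Its \emph{weight} is the number of factors different from $I$. Weyl operators are unitary, have algebraic entries, and are pairwise orthogonal for the inner product $\tr A^*B$. The adjoint of a Weyl operator is a multiple of a Weyl operator of the same weight.

There are $m(j,k)$ Weyl operators of weight at most $k$ on $H_j$, and their linear combinations are called \emph{$k$-local}. Two states have the same $k$-body marginals if and only if they give the same expectation to every $k$-local operator.

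\begin{proposition}[\cite{LW}]\label{prop:lower}
If $k<k_0(n,d)$, then almost no pure state is $k$-determined.
\end{proposition}
\begin{proof}
The marginals define a real analytic map from the connected manifold of pure states, of dimension $2d^n-2$, to an affine space of dimension $m(n,k)-1<2d^n-2$. Its rank is constant on an open set of full measure, and the fibre through any point of this set has positive dimension.
\end{proof}

\subsection{Operator frameworks}

Let $H=\C^D$. A subspace $\cL\subseteq\End(H)$ is \emph{admissible} if it contains $I$, is closed under adjoints, and has a basis of matrices with algebraic entries. We call such a basis an \emph{algebraic basis}.

A \emph{framework} in $H$ with $r$ \emph{vertices} is a tuple $p=(p_1,\dots,p_r)\in H^r$. It is \emph{generic} if its $2rD$ \emph{real coordinates}, that is, the real and imaginary parts of its entries, are algebraically independent over $\Q$. Generic frameworks are dense.

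Two frameworks $p,q\in H^r$ are \emph{$\cL$-equivalent} if
\begin{equation}\label{eq:equiv}
\ip{p_a}{Ap_b}=\ip{q_a}{Aq_b}\qquad\text{for all }A\in\cL\text{ and }1\leq a,b\leq r,
\end{equation}
and \emph{congruent} if $q=\lambda p$ for some $\lambda\in\C$ with $|\lambda|=1$. When $H^r$ is identified with $\C^r\otimes H$, condition (\ref{eq:equiv}) says that $p$ and $q$ give the same expectation to every operator in $M_r\otimes\cL$.

\subsection{Rigidity and global rigidity}

A framework $p$ is \emph{globally $\cL$-rigid} if every $\cL$-equivalent framework is congruent to it. An \emph{infinitesimal motion} of $p$ is a tuple $v\in H^r$ such that
\begin{equation}\label{eq:motion}
\ip{v_a}{Ap_b}+\ip{p_a}{Av_b}=0\qquad\text{for all }A\in\cL\text{ and }1\leq a,b\leq r.
\end{equation}
The real multiples of $ip$ are always infinitesimal motions. We say that $p\neq0$ is \emph{$\cL$-rigid} if there are no others. Equivalently, the left-hand sides of (\ref{eq:equiv}), regarded as functions of the real coordinates, have a Jacobian of rank $2rD-1$ at $p$. This is the largest possible rank. Hence $\cL$-rigidity is an open condition, and if one framework in $H^r$ is $\cL$-rigid then so is every generic one.

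For a subspace $\cM\subseteq\End(H)$, we say that $p$ is \emph{$\cM$-spanning} if $\cM p_1+\dots+\cM p_r=H$. This means that some $D\times D$ minor, a homogeneous polynomial in the entries of $p$, is non-zero. If $\cM$ has an algebraic basis and one framework in $H^r$ is $\cM$-spanning, then so is every generic one.

\section{Rigidity from orthogonal unitaries}
\label{sec:span}

We first bound the number of vectors which have a small image under a space of operators. The first paragraph of the proof is a classical observation on matrices of bounded rank, going back to Flanders \cite{flanders}.

\begin{lemma}\label{lem:dim}
Let $\cM$ be spanned by $m\geq1$ pairwise orthogonal unitary operators on $H=\C^D$. For every $\rho$, the locally closed set $Y_\rho=\{\phi\in H:\dim\cM\phi=\rho\}$ has complex dimension at most $\rho(1+D/m)$.
\end{lemma}
\begin{proof}
Suppose that $Y_\rho$ is non-empty and has dimension $\delta$. Take a smooth point $\phi$ on a component of dimension $\delta$, and let $T$ be the tangent space at $\phi$. Put $S=\cM\phi$ and $\mathcal{N}=\{A\in\cM:A\phi=0\}$, so that $\mathcal{N}$ has codimension $\rho$ in $\cM$. We claim that $AT\subseteq S$ for all $A\in\mathcal{N}$. Given $u\in T$, choose a holomorphic curve $\phi(z)$ in $Y_\rho$ with $\phi(0)=\phi$ and $\phi'(0)=u$. The maps $B\mapsto B\phi(z)$ on $\cM$ have constant rank, so there is a holomorphic curve $A(z)$ in $\cM$ with $A(0)=A$ and $A(z)\phi(z)=0$. Differentiating gives $Au=-A'(0)\phi\in S$, as claimed.

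Let $\Pi_S$ and $\Pi_T$ be the orthogonal projections onto $S$ and $T$, and define a linear map on $\cM$ by
\[
\Theta(A)=(I-\Pi_S)A\,\Pi_T .
\]
It does not increase the norm $\|\cdot\|$. It vanishes on $\mathcal{N}$, so its rank is at most $\rho$. Hence the sum of $\|\Theta(A)\|^2$ over an orthonormal basis of $\cM$ is at most $\rho$. On the other hand, each of the given unitaries $W$ satisfies
\[
\|\Theta(W)\|^2=\|W\Pi_T\|^2-\|\Pi_SW\Pi_T\|^2\geq\delta-\rho ,
\]
and the operators $W/\sqrt D$ form an orthonormal basis of $\cM$. Thus $m(\delta-\rho)/D\leq\rho$.
\end{proof}

\begin{theorem}\label{thm:span}
Let $\cM$ be spanned by $m$ pairwise orthogonal unitary operators on $H=\C^D$. If $(r-1)m\geq D$, then some framework in $H^r$ is $\cM$-spanning.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:dim} to the space $\cM^{\mathsf T}$ of transposes, which is also spanned by $m$ orthogonal unitaries. The corresponding sets $Y_\rho$ have dimension at most $r\rho$. A framework $p$ fails to be $\cM$-spanning exactly when it occurs in a pair of
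\[
J=\{(\phi,p):\phi\neq0,\ \phi^{\mathsf T}Ap_a=0\text{ for all }A\in\cM\text{ and all }a\}.
\]
For fixed $\phi\in Y_\rho$, the possible $p$ form a linear space of dimension $r(D-\rho)$. Hence $\dim J\leq rD$. Since $\phi$ can be rescaled, every non-empty fibre of the projection $J\to H^r$ has positive dimension. The image therefore has dimension less than $rD$.
\end{proof}

The next lemma plays the part of the $0$-extension operation for bar-joint frameworks. We write $p\otimes e_0$ for $(p_1\otimes e_0,\dots,p_r\otimes e_0)$.

\begin{lemma}\label{lem:ext}
Let $\cL,\cM\subseteq\End(H)$ be admissible, and let $\cL^+=\cL\otimes I+\cM\otimes M_d$. If $p\in H^r$ is $\cL$-rigid and $\cM$-spanning, then $p\otimes e_0$ is $\cL^+$-rigid.
\end{lemma}
\begin{proof}
Let $v$ be an infinitesimal motion of $p\otimes e_0$, and write $v_a=\sum_cv_{a,c}\otimes e_c$. For $c\neq0$ and $A\in\cM$, apply (\ref{eq:motion}) to the operator $A\otimes e_ce_0^*$. The second term vanishes, and we get $\ip{v_{a,c}}{Ap_b}=0$ for all $a,b$. Since $p$ is $\cM$-spanning, $v_{a,c}=0$. The operators $A\otimes I$ with $A\in\cL$ now show that $(v_{1,0},\dots,v_{r,0})$ is an infinitesimal motion of $p$. It is therefore a real multiple of $ip$.
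\end{proof}

For $r\geq2$, an \emph{$r$-chain} of length $N$ is a sequence $\cW_0,\dots,\cW_{N-1}$, where $\cW_j$ is a set of Weyl operators on $H_j$ such that
\[
I\in\cW_j\qquad\text{and}\qquad(r-1)|\cW_j|\geq d^j .
\]
Let $\cM_j$ be the span of the operators in $\cW_j$ and their adjoints, and define
\[
\cL_0=\C,\qquad \cL_{j+1}=\cL_j\otimes I+\cM_j\otimes M_d .
\]
Each $\cL_j$ is admissible. It contains all $1$-local operators, and so it generates $\End(H_j)$ as an algebra.

\begin{corollary}\label{cor:chain}
For an $r$-chain of length $N$, every generic framework in $H_j^r$ is $\cM_j$-spanning if $j<N$, and is $\cL_j$-rigid if $j\leq N$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{thm:span}. For the second we use induction on $j$. When $j=0$, we have $p\in\C^r\setminus\{0\}$, and (\ref{eq:motion}) reads $vp^*+pv^*=0$. This forces $v\in\R\, ip$. If a generic $p\in H_j^r$ is $\cL_j$-rigid and $j<N$, then $p\otimes e_0$ is $\cL_{j+1}$-rigid by Lemma~\ref{lem:ext}. Hence so is every generic framework in $H_{j+1}^r$.
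\end{proof}

\section{Vertex-redundant rigidity implies global rigidity}
\label{sec:global}

In this section we prove a counterpart of Theorem~\ref{thm:tanigawa} for operator frameworks, following the argument of \cite{T} and \cite[Lemmas 4.1 and 4.3]{KKS}. For a framework $p$, let $F(p)\subseteq\C$ be the algebraic closure of the field generated by its real coordinates. This field is closed under complex conjugation.

\begin{lemma}\label{lem:field}
Let $\cL$ be admissible, let $p\in H^r$ be generic and $\cL$-rigid, and let $q$ be $\cL$-equivalent to $p$. Suppose that the first entry of $q_1$ is real. Then $F(q)\subseteq F(p)$, and $q$ is $\cL$-spanning.
\end{lemma}
\begin{proof}
Let $A$ range over an algebraic basis of $\cL$. The real and imaginary parts of the functions $\ip{p_a}{Ap_b}$ are polynomials in the real coordinates, with algebraic coefficients. By rigidity, $2rD-1$ of them have independent differentials, and so are algebraically independent. As $p$ is generic, their values at $p$ are algebraically independent over $\Q$. These values lie in $F(p)$, and by equivalence they also lie in $F(q)$. One real coordinate of $q$ is zero, so $F(q)$ has transcendence degree at most $2rD-1$. It follows that $F(q)$ is algebraic over these values, whence $F(q)\subseteq F(p)$. It also follows that the other $2rD-1$ real coordinates of $q$ are algebraically independent.

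We next check that $p$ is $\cL$-spanning. If $u$ is orthogonal to $\cL p_1+\dots+\cL p_r$, then $(u,0,\dots,0)$ is an infinitesimal motion of $p$, because $\cL$ is closed under adjoints. So $u$ is a multiple of $p_1$. Since $I\in\cL$, it is also orthogonal to $p_1$, and hence $u=0$.

Let $\Delta$ be a minor, formed using the algebraic basis, which certifies that $p$ is $\cL$-spanning. It is a homogeneous polynomial with algebraic coefficients. Every framework is congruent to one whose first entry is real, so $\Delta$ does not vanish identically on the real hyperplane of such frameworks. The coordinates of $q$ in this hyperplane are algebraically independent, and therefore $\Delta(q)\neq0$.
\end{proof}

\begin{theorem}\label{thm:global}
Let $\cL$ be an admissible space which generates $\End(H)$ as an algebra, and let $p\in H^{r+1}$ be generic, where $r\geq1$. If the framework obtained by deleting the last vertex of $p$ is $\cL$-rigid, then $p$ is globally $\cL$-rigid.
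\end{theorem}
\begin{proof}
Write $p=(p',x)$ with $p'\in H^r$, and let $q=(q',y)$ be $\cL$-equivalent to $p$. After multiplying $q$ by a phase, we may assume that the first entry of $q_1$ is real. Put $F=F(p')$. By Lemma~\ref{lem:field}, $q'$ is $\cL$-spanning and has its entries in $F$.

Let $A$ range over an algebraic basis of $\cL$. The equations (\ref{eq:equiv}) which involve the last vertex give
\begin{align}
\ip{Aq_a}{y}&=\ip{Ap_a}{x}\qquad(1\leq a\leq r),\label{eq:lin}\\
\ip{y}{Ay}&=\ip{x}{Ax}.\label{eq:quad}
\end{align}
The vectors $Aq_a$ span $H$. Choosing a basis among them and solving the corresponding equations (\ref{eq:lin}), we find that $y=Ux$ for a matrix $U$ with entries in $F$. Substituting this into (\ref{eq:quad}) gives
\[
\ip{x}{(U^*AU-A)x}=0 .
\]
The matrix $U^*AU-A$ has entries in $F$. Since $p$ is generic, the entries of $x$ and their conjugates are algebraically independent over $F$. Thus the equation holds identically, and $U^*AU=A$ for all $A\in\cL$.

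Taking $A=I$ shows that $U$ is unitary. Consequently $U$ commutes with $\cL$, and hence with $\End(H)$. So $U=\lambda I$ with $|\lambda|=1$. Finally, (\ref{eq:lin}) also holds for $A=I$ by linearity, and reads $\ip{\bar\lambda q_a-p_a}{x}=0$. The vector $\bar\lambda q_a-p_a$ has entries in $F$, so it is zero. Therefore $q=\lambda p$.
\end{proof}

\section{Determination of pure states by their marginals}
\label{sec:marginals}

We apply Theorem~\ref{thm:global} by using one or two of the qudits to index the vertices. The following lemma ensures that only the last condition in the definition of a chain has to be checked.

\begin{lemma}\label{lem:unimodal}
Fix $\kappa\geq0$ and let $u_j=m(j,\kappa)/d^j$. Then $u_j\geq\min\{1,u_J\}$ whenever $0\leq j\leq J$.
\end{lemma}
\begin{proof}
We have $m(j+1,\kappa)=m(j,\kappa)+g\,m(j,\kappa-1)$. The ratio $m(j,\kappa-1)/m(j,\kappa)$ is at most $1$, and equals $1$ for $j<\kappa$. It is non-increasing for $j\geq\kappa$, since $\binom ji/\binom j\kappa$ is non-increasing in $j$ for every $i<\kappa$. Hence $u_{j+1}/u_j$ is non-increasing, and the minimum of $u_0,\dots,u_J$ is attained at $u_0=1$ or at $u_J$.
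\end{proof}

\begin{theorem}\label{thm:suff}
Let $t$ and $k$ be integers with $d^t\geq3$ and $t+1\leq k\leq n$. Suppose that
\begin{equation}\label{eq:count}
(d^t-2)\,m(n-t-1,k-t-1)\geq d^{n-t-1}.
\end{equation}
Then every pure state of $n$ qudits outside a proper real algebraic subset is $k$-determined. Moreover, the expectations of at most $2d^{n+t+2}$ fixed $k$-local observables suffice to determine these states.
\end{theorem}
\begin{proof}
Put $N=n-t$, $r=d^t-1$ and $\kappa=k-t-1$. By (\ref{eq:count}) and Lemma~\ref{lem:unimodal}, we have $(r-1)m(j,\kappa)\geq d^j$ for all $j<N$. So there is an $r$-chain of length $N$ in which $\cW_j$ consists of at most $d^j$ operators, all of weight at most $\kappa$. Every operator in $\cL_N$ is then $(\kappa+1)$-local, and
\[
\dim\cL_N\leq1+2d^2\sum_{j<N}d^j\leq2d^{N+2}.
\]

Identify $H_n=H_t\otimes H_N$ with $H_N^{r+1}$. The space $M_{r+1}\otimes\cL_N$ consists of $k$-local operators, is closed under adjoints, and has dimension at most $2d^{n+t+2}$. Two vectors are $\cL_N$-equivalent exactly when they give the same expectations to a Hermitian basis of this space. By Corollary~\ref{cor:chain} and Theorem~\ref{thm:global}, every generic vector in $H_n$ is globally $\cL_N$-rigid.

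The set of vectors which are not globally $\cL_N$-rigid is semialgebraic, by the Tarski--Seidenberg theorem. It contains no generic point, so its interior is empty. It is also invariant under scaling. Its intersection with the unit sphere is thus a semialgebraic set of smaller dimension than the sphere, and so lies in a proper real algebraic subset of the sphere (see \cite[Chapter 2]{BCR}).
\end{proof}

For qubits and $t=2$, condition (\ref{eq:count}) reads $2m(n-3,k-3)\geq2^{n-3}$. It gives $k^*(12,2)\leq5$ and $k^*(17,2)\leq6$, where Theorem~\ref{thm:known} gives $6$ and $9$. It remains to compare (\ref{eq:count}) with the parameter count in general.

\begin{lemma}\label{lem:compare}
Suppose that $t=2$, or that $t=1$ and $d\geq6$. If $k_0(n,d)+t\leq n$, then (\ref{eq:count}) holds for $k=k_0(n,d)+t$.
\end{lemma}
\begin{proof}
Write $h=k_0(n,d)\geq1$, $j=n-t-1$ and $\mu=m(j,h-1)$. Suppose for a contradiction that $\mu<d^j/(d^t-2)$. We will show that $m(n,h)<2d^n-1$.

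We first locate $y=(j-h+1)/h$. Since $h-1\leq j$, counting the Weyl operators supported on $h-1$ fixed qudits gives $\mu\geq d^{2(h-1)}$. Hence $j\geq2h-1$, that is, $y\geq1$. If $h\leq n/6$, then with $z=1/(5g)$ we would have
\[
m(n,h)\leq z^{-h}(1+gz)^n\leq\big(5g\,(6/5)^6\big)^{n/6}<(15g)^{n/6}<d^n,
\]
contrary to the definition of $h$. So $h>n/6$, and $y\leq5$.

The terms $c_i=\binom jig^i$ satisfy $c_i\geq gy\,c_{i-1}$ for $1\leq i\leq h$, with equality for $i=h$. Therefore
\[
m(j,h)\leq(1+gy)\mu\qquad\text{and}\qquad m(j,h-i)\leq\frac{\mu}{(gy)^{i-1}}\quad(i\geq1).
\]
We insert these bounds in the identity
\[
m(n,h)=\sum_{i=0}^{t+1}\binom{t+1}{i}g^i\,m(j,h-i).
\]
The resulting expressions are convex in $y$, so it suffices to evaluate them at $y=1$ and $y=5$.

If $t=2$, then $g\geq3$ and $d^n\geq8$, and we get
\[
m(n,h)\leq\Big(1+g\big(y+3+\tfrac3y+\tfrac1{y^2}\big)\Big)\mu\leq9g\mu<\frac{9g}{g-1}\,d^{n-3}\leq\frac{27}{16}\,d^n<2d^n-1 .
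\]
If $t=1$ and $d\geq6$, then $d^n\geq36$, and we get
\[
m(n,h)\leq\Big(1+g\big(y+2+\tfrac1y\big)\Big)\mu\leq\frac{36}{5}\,d^2\mu<\frac{36\,d^n}{5(d-2)}\leq\frac95\,d^n<2d^n-1 .
\]
In both cases this contradicts the definition of $h$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $n,d\geq2$,
\[
k_0(n,d)\leq k^*(n,d)\leq k_0(n,d)+2 .
\]
If $d\geq6$, then $k^*(n,d)\leq k_0(n,d)+1$. In particular, $k^*(n,d)=\alpha_dn+O(\log n)$ for every fixed $d$.
\end{theorem}
\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. Let $t=1$ if $d\geq6$, and $t=2$ otherwise. If $k_0(n,d)+t>n$, then the upper bound follows from $k^*(n,d)\leq n$. Otherwise it follows from Lemma~\ref{lem:compare} and Theorem~\ref{thm:suff}.
\end{proof}

We finish with an application to \emph{$k$-local Hamiltonians}, that is, Hermitian $k$-local operators. If $\psi$ is the unique ground state of such an operator, then any state with the same $k$-body marginals has the same energy, and so equals $\psi\psi^*$. Thus $\psi$ is determined among all states. By Proposition~\ref{prop:lower}, the set of such $\psi$ has measure zero when $k<k_0(n,d)$. The following converse was suggested by the theorem of Connelly, Gortler and Theran \cite{CGT} that generically globally rigid graphs have generic universally rigid realisations.

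\begin{theorem}\label{thm:ground}
If $k_0(n,d)+2\leq k\leq n$, then there is a non-empty open set of pure states of $n$ qudits, each of which is the unique ground state of a $k$-local Hamiltonian.
\end{theorem}
\begin{proof}
We may assume that $k=k_0(n,d)+2$. By Lemma~\ref{lem:compare} we can take the chain in the proof of Theorem~\ref{thm:suff}, with $t=2$. It is also an $s$-chain for $s=d^2$. Call $p\in H_j^s$ \emph{good} if it is $\cL_j$-rigid and spans the kernel of a positive semidefinite operator $E\in M_s\otimes\cL_j$.

We claim that the good frameworks form an open set. Consider the real linear map $B\mapsto Bp$ on the Hermitian elements of $M_s\otimes\cL_j$. By (\ref{eq:motion}), the orthogonal complement of its image with respect to $\operatorname{Re}\ip{\cdot}{\cdot}$ is the space of infinitesimal motions of $p$. Let $p$ be good. Every $\tilde p$ near $p$ is $\cL_j$-rigid, so the map $B\mapsto B\tilde p$ has image $(i\tilde p)^\perp$. As its rank is constant, its least non-zero singular value is bounded away from zero near $p$. The vector $-E\tilde p$ lies in $(i\tilde p)^\perp$ and tends to zero as $\tilde p\to p$. So there is a Hermitian $B\in M_s\otimes\cL_j$, also tending to zero, with $(E+B)\tilde p=0$. For $\tilde p$ close enough to $p$, the second smallest eigenvalue of $E+B$ is positive. Hence $0$ is its smallest eigenvalue and is simple, which proves the claim.

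Every non-zero framework in $H_0^s$ is good. Suppose that $j<N$ and that $H_j^s$ contains a good framework. By the claim it contains a generic good framework $p$, with operator $E$ say. By Corollary~\ref{cor:chain} and Lemma~\ref{lem:ext}, $p\otimes e_0$ is $\cL_{j+1}$-rigid. It spans the kernel of the positive semidefinite operator
\[
E\otimes I+I\otimes(I-e_0e_0^*)\in M_s\otimes\cL_{j+1},
\]
and so it is good. By induction, the good frameworks form a non-empty open subset of $H_N^s=H_n$. All operators in $M_s\otimes\cL_N$ are $k$-local, so the result follows.
\end{proof}

\section{Conclusion and further comments}

Theorem~\ref{thm:main} shows that counting parameters predicts, to within two parties, which marginals determine a generic state among pure states. By Theorem~\ref{thm:suff}, for fixed $d$ this can be achieved with $O(d^n)$ observables, which is the optimal order. That order was previously attained in \cite{HCLZ} with observables acting on about half of the parties.

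The exact value of $k^*(n,d)$ remains open. It is not always $k_0(n,d)$. Indeed $m(2,1)=2d^2-1$, so $k_0(2,d)=1$, whereas $k^*(2,d)=2$ because the one-body marginals do not see the relative phases in a Schmidt decomposition. It is natural to ask whether the inequality $m(n,k)\geq2d^n$ is sufficient for all large $n$.

We have not found the threshold at which \emph{almost every} pure state is determined among all states, which is the sense of the upper bounds in \cite{LW,JL}. Theorem~\ref{thm:ground} locates, to within two parties, only the point at which such states acquire positive measure. This distinction parallels the one between global and universal rigidity, of which only the first is a generic property. It would be interesting to know whether, for $k\geq(\alpha_d+\varepsilon)n$, the measure of these states tends to $1$ as $n\to\infty$.

\end{document}
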